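\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[]{Pluricanonical Maps of Manifolds with Ample Cotangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\numberwithin{equation}{section}

\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be a complex projective manifold of dimension $n$ with ample
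canonical bundle. An old problem is to find how large $m$ must be for
$|mK_X|$ to be base point free and to separate points. Fujita's
conjecture \cite{fuj} predicts that $m\geq n+3$ is enough. Angehrn and
Siu \cite{as} proved quadratic bounds for both properties, and the
bound for freeness was lowered by Helmke \cite{hel}, Heier \cite{hei},
and Ghidelli and Lacini \cite{gl}. In this generality linear growth
cannot be avoided. For even $n$, a general hypersurface of degree
$2n+6$ in the weighted projective space $\mathbb P(1^n,2,n+3)$ is
smooth with $K_X=\mathcal O(1)$, and $|mK_X|$ factors through an
involution for every $m\leq n+2$.

One expects much better behavior when $X$ is negatively curved. The
earlier evidence comes from the fundamental group. Koll\'ar \cite{ko}
studied pluricanonical systems on varieties with large fundamental
group. Hwang and To \cite{ht} and Yeung \cite{ye} obtained very
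ampleness from a lower bound on the injectivity radius. But a manifold
of negative bisectional curvature can be simply connected \cite{mo},
and so can the complete intersections with ample cotangent bundle of
\cite{bd}, \cite{xie}. To our knowledge, no bound below the linear one
predicted by Fujita was known for manifolds with ample cotangent
bundle. Here we prove a bound of order $\sqrt n$ for all of them, with
no assumption on the fundamental group.

The paper is arranged in four further sections. In Section
\ref{volumes} we show that the determinant of an ample vector bundle
has large degree on every subvariety of large dimension. This rests on
the positivity theorem of Fulton and Lazarsfeld.

The usual induction on log canonical centers cannot turn these degrees
into a sublinear bound, because it may lose only one dimension at each
step. In Section \ref{tools} we collect the facts about valuations
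that we need. In Section \ref{centers}, the main part of the paper, we
show that the dimension of a center can be divided by four at
essentially the price which the usual induction pays for one step.
Section \ref{systems} applies this to adjoint linear systems.

We now state the results precisely. The main one is the following.

\begin{theorem}\label{main1}
Let $X$ be a projective manifold of dimension $n$ with ample cotangent
bundle. Then $|mK_X|$ is base point free for $m\geq 18\sqrt n+145$,
and it defines an injective morphism for $m\geq 36\sqrt n+289$.
\end{theorem}

A Hermitian metric of negative bisectional curvature on a compact
manifold makes the cotangent bundle ample. So the theorem applies to
all compact negatively curved K\"ahler manifolds. By the curvature
formula for the Weil-Petersson metric \cite{wo}, it also applies to the
compact submanifolds of the moduli spaces of curves with level
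structure. Comparing with $n+3$ gives:

\begin{cor}\label{maincor}
If $X$ has ample cotangent bundle and dimension $n\geq 2000$, then
$|(n+3)K_X|$ is base point free and separates points, as Fujita's
conjecture predicts.
\end{cor}

Theorem \ref{main1} is the case $\E=\Omega_X^1$ of the first part of
the next result. Adjoint bundles of this form appear in the study of
nefness by Ye and Zhang \cite{yz}.

\begin{theorem}\label{main2}
Let $\E$ be an ample vector bundle of rank $r$ on a projective
manifold $X$ of dimension $n$.
\begin{enumerate}
\item If $r\geq n$, then $|K_X+m\det\E|$ is base point free for
$m\geq 18\sqrt n+144$.
\item For any $r$, it is base point free for
$m\geq 180\,n/r+540\sqrt n$.
\end{enumerate}
In each case it separates points when $m$ is at least twice the stated
bound.
\end{theorem}

For $r\leq\sqrt n$ the second bound is optimal up to a constant
factor, since $\mathcal O(1)^{\oplus r}$ on $\mathbb P^n$ requires
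$m\geq (n+1)/r$.

The proof in Section \ref{centers} minimizes a log discrepancy plus
the logarithm of an exponential sum over a basis of sections. Several
of its ingredients are borrowed. Divisors attached to bases are due to
Fujita and Odaka \cite{fo} and Blum and Jonsson \cite{bj}.
Exponentially weighted functionals on valuations are used by Han and
Li \cite{hl}. Adding two valuations by means of the summation formula
is an idea of Xu and Zhuang \cite{xz}. Counting leading exponents is
Okounkov's method, see \cite{lm}, and specializing from a general point
of a center is taken from \cite{as}. Reducing the dimension by a fixed
factor has a parallel in the work of Reis and Rothvoss \cite{rr} on
lattices. We also recall that linear bounds in Fujita's freeness
conjecture were announced in 2026, based on a minimization of a
similar kind. We have not been able to check that work. We do not use
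it, and we claim no priority for the functional or for the case $r=1$
of Theorem \ref{main2}.

Our results fall short of a complete answer in two ways. We do not
separate tangent vectors, so we do not prove very ampleness. We also
do not know whether $\sqrt n$ in Theorem \ref{main1} can be replaced by
a constant.

\section{The Volumes of Subvarieties}\label{volumes}

In this section we bound from below the degrees of the determinant of
an ample vector bundle. The point is that such a degree is a sum of
many positive integers. Subvarieties are always irreducible, and $e$ is
the base of the natural logarithm.

\begin{theorem}\label{vol}
Let $\E$ be an ample vector bundle of rank $r$ on a projective
manifold, let $L=\det\E$, and let $V$ be a subvariety of dimension
$j\geq 1$. Then
\[
(L^j\cdot V)^{1/j}\geq \frac{\min\{r,\sqrt j\}}{3e}.
\]
If $r\geq j$, then $(L^j\cdot V)^{1/j}\geq\sqrt{j/e}$.
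\end{theorem}

{\bf Proof.} For a partition $\mu$ of $j$, let
$s_\mu(\E)=\det\left(c_{\mu_a-a+b}(\E)\right)$ and let $f^\mu$ be the
number of standard Young tableaux of shape $\mu$. The class
$s_\mu(\E)$ vanishes if $\mu_1>r$. By the theorem of Fulton and
Lazarsfeld \cite{fl}, the integer $s_\mu(\E)\cdot V$ is positive if
$\mu_1\leq r$. Pieri's rule gives $c_1^j=\sum_\mu f^\mu s_\mu$. Hence
\begin{equation}\label{schur}
L^j\cdot V\geq\sum_{\mu_1\leq r}f^\mu .
\end{equation}

If $r\geq j$, every partition occurs. Since $\sum (f^\mu)^2=j!$, the
right hand side is at least $\sqrt{j!}\geq (j/e)^{j/2}$.

In general, let $r'=\min\{r,\lceil\sqrt j\,\rceil\}$ and let $\mu$ have
all rows of length $r'$, except possibly for a shorter last row. Its
largest hook length is $h=r'+\lceil j/r'\rceil-1$. If
$r'=\lceil\sqrt j\,\rceil$, then $h\leq 3\sqrt j$. Otherwise
$r'=r<\sqrt j$ and $h\leq 2j/r$. The hook length formula \cite{ful}
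gives $f^\mu\geq j!/h^j\geq (j/eh)^j$, and \eqref{schur} yields the
first inequality.

\qed

\section{The Addition of Valuations}\label{tools}

In this section we fix the notation and show that two valuations whose
centers pass through a common point can be added, as far as their
values on finitely many ideals are concerned. We refer to \cite{jm}
and \cite{laz} for background.

Let $X$ be a projective manifold of dimension $n$ and let $L$ be an
ample line bundle. Fix $q$ such that $H=qL$ is very ample.

Let $Y\to X$ be a log resolution, let $E_1,\dots,E_h$ be components of
its simple normal crossing divisor, and let $Z$ be a component of
their intersection. Weights $\omega_1,\dots,\omega_h>0$ determine a
monomial valuation $v$. Its center on $X$ is the image of $Z$, and its
log discrepancy is $A_X(v)=\sum\omega_iA_X(E_i)$. We write $\Val_y$ for
the set of all such valuations whose center contains the point $y$,
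together with the trivial valuation.

An $\mathbb R$-ideal is a formal product $\fd=\prod\fd_i^{r_i}$ of
nonzero ideal sheaves with $r_i\geq0$. It is a $\mathbb Q$-ideal if the
$r_i$ are rational. We put $A_\fd(v)=A_X(v)-v(\fd)$. Then $\fd$ is
\emph{lc} at $y$ if $A_\fd\geq0$ on $\Val_y$, and \emph{klt} at $y$ if
$A_\fd>0$ on the nontrivial elements of $\Val_y$. Both conditions are
open in $y$, and they can be tested on the components of a log
resolution. The zero locus of the multiplier ideal $\J(\fd)$ is the
set where $\fd$ is not klt. If $\fd$ is lc at $y$ and $0<\eta<1$, then
$\fd^{1-\eta}$ is klt at $y$. An \emph{lc center} of $\fd$ is the
center of a prime divisor $E$ over $X$ with $A_\fd(E)=0$.

We say that $\fd$ has \emph{degree less than} $\theta$ if there are
integers $m_i\geq0$ such that $\fd_i\otimes H^{m_i}$ is globally
generated and $q\sum r_im_i<\theta$. The following facts are known.

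\begin{lemma}\label{known}
Let $\fd$ be a $\mathbb Q$-ideal and let $\fa_1,\dots,\fa_l$ be nonzero
ideals.
\begin{enumerate}
\item Fix a log resolution of $\fd$ and the $\fa_i$. For every
$v\in\Val_y$ there is $v'\in\Val_y$, trivial or monomial on this
resolution, which has the same values on $\fd$ and the $\fa_i$ and
satisfies $A_X(v')\leq A_X(v)$.
\item For every $c>0$,
\[
\J\left(\fd\cdot(\fa_1+\cdots+\fa_l)^c\right)=
\sum_{c_1+\cdots+c_l=c}\J\left(\fd\cdot\fa_1^{c_1}\cdots\fa_l^{c_l}\right),
\]
where the $c_i$ are nonnegative real numbers.
\item Let $(\fc_t)_{t\in T}$ be an algebraic family of nonzero ideals
and let $c>0$ be rational. The set of $(y,t)$ such that
$\fd\cdot\fc_t^{\,c}$ is not klt at $y$ is Zariski closed in
$X\times T$.
\item If $\fd$ has degree less than an integer $m$, then
$H^1\left(X,(K_X+mL)\otimes\J(\fd)\right)=0$.
\end{enumerate}
\end{lemma}

The first claim is the retraction onto a log smooth model \cite{jm}.
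The second is the summation formula of Musta\c{t}\u{a} \cite{mu1}, in
the form proved by Jow and Miller \cite{jow}. The third is the
semicontinuity of log canonical thresholds \cite{dk}, \cite{mu2}, and
the last is the Nadel vanishing theorem \cite{laz}. To apply the last
three, one writes $\fd$ as a rational power of a single ideal.

\begin{lemma}\label{add}
Let $\fd$ be a $\mathbb Q$-ideal which is klt at $y$, and put
$A=A_\fd$. Let $v,u\in\Val_y$, let $\fa_1,\dots,\fa_l$ be nonzero
ideals, and let $\delta>0$. Then there is $w\in\Val_y$ with
\[
w(\fa_i)\geq v(\fa_i)+u(\fa_i)\quad\text{for all }i,
\qquad A(w)\leq(1+\delta)\left(A(v)+A(u)\right).
\]
\end{lemma}

{\bf Proof.} We may assume that $v$ and $u$ are nontrivial. Discard the
ideals on which both vanish. If none remains, the trivial valuation
will do. Otherwise choose positive integers $N,k_i$ with
\[
v(\fa_i)+u(\fa_i)\leq N/k_i\leq(1+\delta)\left(v(\fa_i)+u(\fa_i)\right).
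\]
Put $c=(1+\delta)(A(v)+A(u))$ and $\fc=\sum\fa_i^{k_i}$.

Let $c_i\geq0$ have sum $c/N$ and let $\fe=\prod\fa_i^{k_ic_i}$. Then
$v(\fe)+u(\fe)\geq A(v)+A(u)$. So either $v(\fe)\geq A(v)$ or
$u(\fe)\geq A(u)$, and $\fd\fe$ is not klt at $y$. By Lemma
\ref{known}(2), the multiplier ideal of $\fd\cdot\fc^{c/N}$ is contained
in $\fm_y$. Thus there is a prime divisor $F$ over $X$, whose center
contains $y$, with
\[
0<A(F)\leq\frac cN\ord_F(\fc).
\]
The valuation $w=N\ord_F/\ord_F(\fc)$ satisfies $w(\fa_i)\geq N/k_i$
and $A(w)\leq c$.

\qed

\section{The Dimension of the Log Canonical Centers}\label{centers}

In this section we prove the estimate on which everything else
depends. We assume that there are numbers $0<a_1\leq\cdots\leq a_n$
such that
\begin{equation}\label{hyp}
L^j\cdot W\geq a_j^{\,j}\quad\text{for every subvariety $W$ of
dimension $j\geq1$}.
\end{equation}
For $1\leq d\leq n$ we put
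\begin{equation}\label{cd}
C_d=\frac{e(d+2)(k+1)}{k\,a_k},\qquad\text{where }
k=\lfloor d/4\rfloor+1 .
\end{equation}

The idea is as follows. Given a center $V$, we weight the elements of
a basis of the coordinate ring of $V$ by $e^{-v(s)-\beta\deg s}$, and
we minimize a discrepancy plus the logarithm of the total weight. At a
minimum, the weighted basis defines a log canonical ideal, and the
center $W$ of $v$ is one of its lc centers. If $W$ had large
dimension, then by \eqref{hyp} most of the weight could be carried by
sections vanishing to high order at a general point of $W$. Moving $v$
toward that point would then lower the functional.

\begin{theorem}\label{cut}
Let $\fd$ be a $\mathbb Q$-ideal which is lc at $x$. Let $V\ni x$ be a
subvariety of dimension $d\geq1$ which is either $X$ or an lc center of
$\fd$, and let $\theta>C_d$. Then for every sufficiently small rational
$\eta>0$ there is a $\mathbb Q$-ideal $\fe$ of degree less than $\theta$
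such that $\fd^{1-\eta}\fe$ is lc at $x$ and has an lc center $W\ni x$
with $\dim W\leq d/4$.
\end{theorem}

{\bf Proof.} Embed $X$ by $H$. Let $S=\bigoplus S_m$ be its homogeneous
coordinate ring, let $I\subset S$ be the ideal of $V$, and let $R=S/I$.
Then $\dim R_m=O(m^d)$. Let $I_V$ be the ideal sheaf of $V$, and fix
$m_1$ such that $I_V\otimes H^{m_1}$ is globally generated. If
$V\neq X$, fix a prime divisor $E$ over $X$ with center $V$ and
$A_\fd(E)=0$.

For a nonzero $s\in R_m$ with a lift $\widetilde s\in S_m$, the ideal
sheaf
\[
\fa_s=(\widetilde s^{\,2})+I_V
\]
does not depend on the lift, and $\fa_s\otimes H^{2m+m_1}$ is globally
generated. For a valuation $v$ we put
\[
b(v)=\tfrac12v(I_V),\qquad
\nu_v(s)=\tfrac12v(\fa_s)=\min\{v(\widetilde s),b(v)\},
\]
with $b(v)=+\infty$ if $V=X$. For each $t$, the elements of $R_m$ with
$\nu_v\geq t$ form, together with $0$, a linear subspace.

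We first choose the constants, in order. Let $k$ be as in \eqref{cd},
so that $1\leq k\leq d$. In these choices $j$ runs from $k$ to $d$.
Choose $\lambda>e(k+1)/(ka_k)$ with $\lambda(d+2)<\theta$, and put
$\kappa=\lambda/q$. Since the $a_j$ are nondecreasing, there is
$\delta>0$ such that
\begin{equation}\label{c1}
\frac{\lambda a_j}{e}\left(\frac{j}{j+1}-2\delta\right)\geq1+\delta .
\end{equation}
For $\beta>0$ define
\[
D_j=\lceil(qa_j)^j\rceil,\qquad l_j=\lceil j/\beta\rceil,\qquad
\rho_j=\frac{jqa_j}{e\beta}.
\]
As $\beta\to0$ we have $\beta l_j\to j$ and $\rho_j\to\infty$. So we can
choose $\beta_2>0$ with $\lambda(d+2+\beta_2m_1)<\theta$ such that, for
all $\beta\leq\beta_2$, we have $l_j>D_j$ and
\begin{equation}\label{c2}
\frac{e^{\beta l_j}(\rho+j)^j}{D_j(l_j-D_j)^j}\leq
\left(\frac{\rho}{\rho_j}\right)^j+\delta
\qquad\text{for }0\leq\rho\leq\rho_j .
\end{equation}
Since $\sum_m e^{-\beta m}\dim R_m=O(\beta^{-d-1})$, there is
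$0<\beta_1<\beta_2$ with
\begin{equation}\label{c3}
\beta_1^{d+2}\sum_{m\geq0}e^{-\beta_1m}\dim R_m<\beta_2^{d+2}.
\end{equation}
Next choose an integer $m_0>\lceil d/\beta_1\rceil$ such that
\begin{equation}\label{c4}
\sum_{m>m_0-\lceil d/\beta_1\rceil}e^{-\beta_1m}\dim R_m<\delta .
\end{equation}
Finally let $\eta\in(0,1)$ be rational and put $A=A_{\fd^{1-\eta}}$.
This is positive on the nontrivial elements of $\Val_x$. If $V\neq X$,
then $A(E)=\eta A_X(E)$, and we take $\eta$ so small that
\begin{equation}\label{c5}
2\rho_jA(E)<\delta\qquad\text{for all }\beta\geq\beta_1 .
\end{equation}

By a \emph{basis} $\B$ we mean the union of ordered bases of
$R_0,\dots,R_{m_0}$. We write $m(s)$ for the degree of $s$. For
$\beta\in[\beta_1,\beta_2]$ define
\[
Q(\beta,\B,v)=\sum_{s\in\B}e^{-\nu_v(s)-\beta m(s)},
\]
\[
\Psi(\beta,\B,v)=\frac{A(v)}{\kappa\beta}+\log Q(\beta,\B,v)
+(d+2)\log\beta .
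\]
The element of degree zero shows that $Q\geq1$.

\begin{lemma}\label{exist}
The function $\Psi$ attains its minimum $\Psi_0$ over all
$\beta\in[\beta_1,\beta_2]$, all bases $\B$ and all $v\in\Val_x$. It
does so at a triple $(\beta,\B,v)$ where $v$ is trivial or monomial on
a log resolution of $\fd$ and the ideals $\fa_s$, $s\in\B$. The
weights $\pi_s=Q^{-1}e^{-\nu_v(s)-\beta m(s)}$ of this triple satisfy
\begin{equation}\label{mean}
\beta\sum_{s\in\B}\pi_s\,m(s)\leq d+2 .
\end{equation}
\end{lemma}

{\bf Proof.} The bases form an algebraic variety. Over a dense open
subset of any of its subvarieties, the ideals $\fd$ and $\fa_s$ have a
simultaneous log resolution. By Noetherian induction we can therefore
choose a log resolution for every $\B$ so that only finitely many
vectors $\left(A(F),(\ord_F\fa_s)_{s\in\B}\right)$ occur, as $F$ runs
over the components of all these resolutions.

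By Lemma \ref{known}(1) it is enough to consider valuations which are
trivial or monomial on the chosen resolution. On a stratum whose image
contains $x$, the function $\Psi$ is given by
\[
\frac1{\kappa\beta}\sum_i\omega_iA(E_i)
+\log\sum_{s}e^{-\frac12\sum_i\omega_i\ord_{E_i}(\fa_s)-\beta m(s)}
+(d+2)\log\beta ,
\]
where $\omega_i\geq0$ and $A(E_i)>0$. Only finitely many such functions
of $(\beta,\omega)$ occur. Each of them is continuous and tends to
infinity with $|\omega|$, uniformly in $\beta$. So the minimum is
attained.

At $\beta=\beta_2$ we have $\Psi\geq(d+2)\log\beta_2$. By \eqref{c3},
the trivial valuation gives a smaller value at $\beta_1$. Hence
$\beta<\beta_2$ at a minimum, and
\[
0\leq\frac{\partial\Psi}{\partial\beta}
=-\frac{A(v)}{\kappa\beta^2}-\sum_s\pi_sm(s)+\frac{d+2}{\beta}.
\]
This gives \eqref{mean}.

\qed

From now on $(\beta,\B,v)$ is this triple. We define
\[
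\fe_0=\prod_{s\in\B}\fa_s^{\,\kappa\beta\pi_s/2}.
\]
By \eqref{mean},
\[
q\sum_s\frac{\kappa\beta\pi_s}{2}\left(2m(s)+m_1\right)
\leq\lambda(d+2+\beta_2m_1)<\theta ,
\]
so $\fe_0$ has degree less than $\theta$.

\begin{lemma}\label{lc}
We have $A(u)\geq u(\fe_0)$ for every $u\in\Val_x$, and
$A(v)=v(\fe_0)$.
\end{lemma}

{\bf Proof.} Apply Lemma \ref{add} to $v$, $\eps u$ and the ideals
$\fa_s$, with error $\eps^2$. The resulting valuation $w$ satisfies
\[
\Psi_0\leq\Psi(\beta,\B,w)\leq\Psi_0+\eps\left(\frac{A(u)}{\kappa\beta}
-\sum_s\pi_s\nu_u(s)\right)+O(\eps^2).
\]
Letting $\eps\to0$ gives the inequality. The equality says that the
derivative of $\Psi(\beta,\B,tv)$ vanishes at $t=1$.

\qed

The next lemma allows us to test the minimality of $v$ at a general
point instead of at $x$.

\begin{lemma}\label{special}
Let $W\ni x$ be a subvariety. Every dense Zariski open subset of $W$
contains a point $y$ such that $\Psi(\beta,\B',w)\geq\Psi_0$ for all
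bases $\B'$ and all $w\in\Val_y$.
\end{lemma}

{\bf Proof.} Suppose that this fails on a dense open subset $W^\circ$.
After shrinking it, we may assume that $\fd^{1-\eta}$ is klt on
$W^\circ$. For each $y\in W^\circ$ there are then a basis
$\B_y=\{s_{m,i}\}$, a valuation $w_y\in\Val_y$, and rational numbers
$c>0$ and $\gamma_{m,i}\geq0$ such that
\[
A(w_y)\leq c,\qquad w_y(\fa_{s_{m,i}})\geq\gamma_{m,i},
\]
and
\begin{equation}\label{formal}
\frac c{\kappa\beta}+\log\sum_{m,i}e^{-\gamma_{m,i}/2-\beta m}
+(d+2)\log\beta<\Psi_0 .
\end{equation}
We order the basis so that $\gamma_{m,i}$ is nondecreasing in $i$. Some
$\gamma_{m,i}$ is positive, since otherwise the left hand side of
\eqref{formal} would exceed the value of $\Psi$ at the trivial
valuation. There are countably many choices of these numbers, and
$W^\circ$ is not a countable union of proper subvarieties. So one
choice works for a Zariski dense set of points $y$. We fix it.

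Write each positive $\gamma_{m,i}$ as $N/k_{m,i}$ with positive
integers $N$ and $k_{m,i}$. For any basis $\B'=\{s'_{m,i}\}$ put
\[
\fc_{\B'}=\sum_{\gamma_{m,i}>0}\fa_{s'_{m,i}}^{\,k_{m,i}} .
\]
Let $\Sigma$ be the set of pairs $(y,\B')$ such that
$\fd^{1-\eta}\fc_{\B'}^{\,c/N}$ is not klt at $y$. It is closed by Lemma
\ref{known}(3), and it contains $(y,\B_y)$ for a Zariski dense set of
$y\in W$.

For a prime divisor $F$ over $X$, the number
\[
\ord_F(\fc_{\B'})=N\min_{\gamma_{m,i}>0}
\frac{\ord_F(\fa_{s'_{m,i}})}{\gamma_{m,i}}
\]
does not change if each $s'_{m,i}$ is replaced by a nonzero multiple
of itself plus a combination of the $s'_{m,i'}$ with $i'>i$. Thus
$\Sigma$ descends to a closed subset of the product of $X$ with a
product of flag varieties. Its projection to $X$ is closed, and so it
contains $x$.

Hence there are a basis $\B'$ and a divisor $F$, whose center contains
$x$, with $0<A(F)\leq(c/N)\ord_F(\fc_{\B'})$. The valuation
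$w=N\ord_F/\ord_F(\fc_{\B'})$ lies in $\Val_x$ and satisfies
$A(w)\leq c$ and $w(\fa_{s'_{m,i}})\geq\gamma_{m,i}$. By \eqref{formal}
we get $\Psi(\beta,\B',w)<\Psi_0$, which is impossible.

\qed

\begin{lemma}\label{small}
The valuation $v$ is nontrivial, and its center has dimension less
than $k$.
\end{lemma}

{\bf Proof.} We choose a log resolution $Y$ of $\fd$, components
$E_1,\dots,E_h$, a stratum $Z$ and weights $\omega_i$ as follows.
\begin{itemize}
\item[(a)] If $v$ is nontrivial, these are the data which define $v$,
with all $\omega_i>0$.
\item[(b)] If $v$ is trivial and $V\neq X$, we take $h=1$, $Z=E_1=E$
and $\omega_1=0$.
\item[(c)] If $v$ is trivial and $V=X$, we take $h=0$ and $Z=Y$.
\end{itemize}
Let $W\ni x$ be the image of $Z$ and let $j=\dim W$. In cases (b) and
(c) we have $W=V$, so $j=d\geq k$. In case (a) we have $W\subset V$.
Indeed, otherwise $b(v)=0$ and $\nu_v=0$, and the trivial valuation
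would give a smaller value of $\Psi$. It is therefore enough to derive
a contradiction from $k\leq j\leq d$.

Let $\zeta$ be a general point of $Z$ and let $y\in W$ be its image.
Then no other component of the resolution passes through $\zeta$, the
variety $W$ is smooth at $y$, the map $Z\to W$ is smooth at $\zeta$,
and $\fd^{1-\eta}$ is klt at $y$. The points $y$ obtained in this way
contain a dense open subset of $W$. We will construct $\B'$ and
$w\in\Val_y$ with $\Psi(\beta,\B',w)<\Psi_0$, contrary to Lemma
\ref{special}.

\emph{The basis.} Choose local coordinates
\[
z_1,\dots,z_h,\quad u_1,\dots,u_j,\quad t_1,\dots,t_{n-h-j}
\]
centered at $\zeta$, where $E_i=\{z_i=0\}$ and the $u_i$ are pulled
back from functions on $X$ which restrict to coordinates on $W$ at
$y$. Trivialize $H$ near $y$ by a linear form. Each element of $S_m$
then has an expansion in monomials $z^\alpha u^\sigma t^\tau$. For an
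exponent $\gamma=(\alpha,\sigma,\tau)$ put
$\ell(\gamma)=\sum\omega_i\alpha_i$.

We order the exponents first by $\ell$, or by $\alpha_1$ in case (b),
then by $|\sigma|$, then by total degree, and finally
lexicographically. This is a well-ordering compatible with addition.
The \emph{leading exponent} of a nonzero series $f$ is its smallest
exponent $\gamma$, and $v(f)=\ell(\gamma)$.

Let $\Gamma_m$ be the set of leading exponents of elements of $S_m$
which are not leading exponents of elements of $I_m$. For
$\gamma\in\Gamma_m$ choose $\widetilde s_\gamma\in S_m$ with leading
exponent $\gamma$. Their classes $s_\gamma$ form a basis of $R_m$, and
\[
\nu_v(s_\gamma)=\min\{\ell(\gamma),b(v)\}.
\]
We regard the sets $\Gamma_m$ as disjoint and let $\B'$ be the
resulting basis. Modulo $I_m$, any $f\in S_m$ is a combination of those
$\widetilde s_\gamma$ with $\ell(\gamma)\geq v(f)$. So each subspace
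$\{\nu_v\geq t\}$ of $R_m$ is spanned by the $s_\gamma$ which it
contains. It therefore contains at least as many elements of $\B'$ as
of $\B$. This gives $\Psi(\beta,\B',v)\leq\Psi_0$. Let
$Q'=Q(\beta,\B',v)$, and let $\pi'_\gamma$ be the corresponding
weights, whose sum is $1$.

\emph{The count.} Let $\Gamma_m^0$ be the set of $\gamma\in\Gamma_m$
with $\ell(\gamma)\leq b(v)$. Put $l=l_j$, and let $F_l$ be the set of
leading exponents of the elements of $S_l$ which do not vanish
identically on $W$. On $Z$ such an element is a nonzero series in $u$
alone. Hence the exponents in $F_l$ have $\alpha=0$ and $\tau=0$, and
$|F_l|$ is the value at $l$ of the Hilbert function of $W$.

By \eqref{hyp}, the degree of $W$ is at least $D_j$. A general
projection maps $W$ birationally onto a hypersurface of the same
degree in $\mathbb P^{j+1}$. Comparing Hilbert functions gives
\begin{equation}\label{hilb}
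|F_l|\geq\sum_{i=0}^{D_j-1}\binom{l-i+j}{j}
\geq\frac{D_j(l-D_j)^j}{j!}.
\end{equation}
If $W$ is itself a linear space, then $D_j=1$ and this is clear.

We claim that
\begin{equation}\label{module}
\Gamma^0_m+F_l\subset\Gamma^0_{m+l}.
\end{equation}
Such a sum is the leading exponent of a product, and adding an element
of $F_l$ does not change $\alpha$. We only have to see that the sum is
not a leading exponent of $I$. If $V=X$, then $I=0$. Suppose that
$V\neq X$. In case (a), the leading exponents of $I$ satisfy
$\ell\geq2b(v)>b(v)$. In case (b), they are exactly the leading
exponents of $S$ with $\alpha_1>0$. This proves \eqref{module}.

For $0\leq\rho\leq\rho_j$, let $P(\rho)$ be the sum of $\pi'_\gamma$
over all $\gamma\in\Gamma^0_m$ with $m\leq m_0$ and
$|\sigma|\leq\rho$. By \eqref{c4} and $Q'\geq1$, the terms with
$m>m_0-l$ contribute at most $\delta$. Let $T$ be the set of triples
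$(m,\alpha,\tau)$ with $m\leq m_0-l$ which occur in $\Gamma^0_m$, and
put
\[
U=\sum_{(m,\alpha,\tau)\in T}e^{-\sum\omega_i\alpha_i-\beta m}.
\]
At most $(\rho+j)^j/j!$ exponents $\sigma$ satisfy $|\sigma|\leq\rho$.
Therefore
\[
P(\rho)\leq\frac{(\rho+j)^j}{j!}\,\frac U{Q'}+\delta .
\]
On the other hand, by \eqref{module} each triple in $T$ produces at
least $|F_l|$ elements of $\Gamma^0_{m+l}$ with the same $\alpha$ and
$\tau$. So $Q'\geq e^{-\beta l}|F_l|\,U$. With \eqref{hilb} and
\eqref{c2} we obtain
\[
P(\rho)\leq\left(\frac\rho{\rho_j}\right)^j+2\delta .
\]
Define $G(\gamma)=\min\{|\sigma|,\rho_j\}$ for $\gamma\in\Gamma^0_m$,
and $G(\gamma)=\rho_j$ for the other elements of $\Gamma_m$. Then
\[
\sum_\gamma\pi'_\gamma G(\gamma)=\int_0^{\rho_j}(1-P(\rho))\,d\rho
\geq\rho_j\left(\frac j{j+1}-2\delta\right).
\]
Since $\kappa\beta\rho_j=j\lambda a_j/e$, inequality \eqref{c1} gives
\begin{equation}\label{gain}
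\kappa\beta\sum_\gamma\pi'_\gamma G(\gamma)\geq j(1+\delta)\geq j+\delta .
\end{equation}

\emph{The valuation.} Let $\eps>0$ be small. Let $v_\eps$ be the
monomial valuation at $\zeta$ with weights $\omega_i$ on the $z_i$,
weight $\eps$ on each $u_i$, and weight $0$ on each $t_i$. In case (b)
we give $z_1$ the weight $2\eps\rho_j$ instead of $0$. Then
$v_\eps\in\Val_y$. The values of $\ell$ form a discrete set and $\B'$
is finite. So the choice of the ordering shows that, for small $\eps$
and all $\gamma$,
\[
v_\eps(\widetilde s_\gamma)\geq\ell(\gamma)+\eps\min\{|\sigma|,\rho_j\}.
\]
If $\ell(\gamma)>b(v)$, we also have
$v_\eps(\widetilde s_\gamma)\geq b(v)+\eps\rho_j$.

If $V=X$, or in case (b), put $w=v_\eps$. In case (a) with $V\neq X$,
note that $\ord_E\in\Val_y$ because $y\in V$. Let $w\in\Val_y$ be given
by Lemma \ref{add}, applied to $v_\eps$ and $2\eps\rho_j\ord_E$, to the
ideals $(\widetilde s_\gamma)$ and $I_V$, with error $\eps^2$. In every
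case
\[
w(\widetilde s_\gamma)\geq v_\eps(\widetilde s_\gamma),\qquad
b(w)\geq b(v)+\eps\rho_j ,
\]
and hence
\[
\nu_w(s_\gamma)\geq\nu_v(s_\gamma)+\eps G(\gamma).
\]
Moreover
\[
A(w)\leq A(v)+\eps(j+\delta')+O(\eps^2),
\]
where $\delta'=0$ if $V=X$ and $\delta'=2\rho_jA(E)$ otherwise. By
\eqref{c5} we have $\delta'<\delta$. It follows that
\[
\Psi(\beta,\B',w)\leq\Psi_0+\eps\left(\frac{j+\delta'}{\kappa\beta}
-\sum_\gamma\pi'_\gamma G(\gamma)\right)+O(\eps^2).
\]
By \eqref{gain} the coefficient of $\eps$ is negative. So
$\Psi(\beta,\B',w)<\Psi_0$ for small $\eps$, and this contradicts Lemma
\ref{special}.

\qed

We return to the proof of the theorem. Let $E_1,\dots,E_h$ and $Z$
define $v$ on the log resolution of Lemma \ref{exist}. By Lemma
\ref{small}, the image $W$ of $Z$ contains $x$ and has dimension at
most $k-1\leq d/4$. By Lemma \ref{lc}, the $\mathbb R$-ideal
$\fd^{1-\eta}\fe_0$ is lc at $x$ and $v$ has log discrepancy zero for
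it. All weights of $v$ are positive, so each $E_i$ has log discrepancy
zero.

Now consider products $\fe=\prod_{s\in\B}\fa_s^{r_s}$ with $r_s\geq0$.
We require that $\fd^{1-\eta}\fe$ be lc at $x$ and that
$E_1,\dots,E_h$ have log discrepancy zero. On our resolution these
conditions define a rational polyhedron of exponents, which contains
those of $\fe_0$. A nearby rational point of it gives a
$\mathbb Q$-ideal $\fe$ of degree less than $\theta$. The exceptional
divisor of the blow-up of $Z$, or $E_1$ itself if $h=1$, has log
discrepancy zero for $\fd^{1-\eta}\fe$, and its center is $W$. The
theorem follows.

\qed

\section{The Freeness and the Separation of Points}\label{systems}

In this section we iterate Theorem \ref{cut} and prove the results of
the introduction. We keep the assumption \eqref{hyp}. Let $\Theta$ be
the maximum of $C_{d_0}+\cdots+C_{d_p}$ over all sequences of positive
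integers with $d_0=n$ and $d_{i+1}\leq d_i/4$.

\begin{theorem}\label{criterion}
The system $|K_X+mL|$ is base point free for every integer $m>\Theta$,
and it separates points for every integer $m>2\Theta$.
\end{theorem}

{\bf Proof.} We first isolate a point.

\begin{lemma}\label{isolate}
Let $\fd$ be a $\mathbb Q$-ideal which is klt at $x$, let
$\theta>\Theta$, and let $\eps>0$. Then there are a rational number
$t\in(1-\eps,1)$ and a $\mathbb Q$-ideal $\fe$ of degree less than
$\theta$ such that $x$ is an isolated point of the zero locus of
$\J(\fd^t\fe)$.
\end{lemma}

{\bf Proof.} Apply Theorem \ref{cut} with $V=X$, then to the lc center
which it produces, and so on. Each application multiplies the previous
exponents by a factor less than $1$ and as close to $1$ as we wish, and
adds a degree as close to $C_{d_i}$ as we wish. The dimensions satisfy
$d_{i+1}\leq d_i/4$. We end with a $\mathbb Q$-ideal
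$\fd_1=\fd^{t_1}\fe_1$ which is lc at $x$, where $t_1$ is close to $1$
and $\fe_1$ has degree less than $\theta$, and with a prime divisor $E$
of center $\{x\}$ such that $A_{\fd_1}(E)=0$.

For small rational $\eta>0$ consider
$\fd_1^{1-\eta}\fm_x^{\,\eta A_X(E)}$. It is klt on a punctured
neighborhood of $x$, because $\fd_1^{1-\eta}$ is klt at $x$. The log
discrepancy of $E$ is $\eta A_X(E)(1-\ord_E\fm_x)\leq0$, so it is not
klt at $x$. Since $\fm_x\otimes H$ is globally generated, the added
degree tends to zero with $\eta$.

\qed

Suppose that $\fb$ has degree less than $m$ and that $x$ is isolated in
the zero locus of $\J(\fb)$. By Lemma \ref{known}(4), the restriction
of sections of $K_X+mL$ to the subscheme defined by $\J(\fb)$ is
surjective. So there is a section which does not vanish at $x$ and
vanishes at every other point of the zero locus. Lemma \ref{isolate}
with $\fd=\mathcal O_X$ now proves freeness for $m>\Theta$.

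Let $m>2\Theta$ and $x\neq y$. Choose $\fb$ of degree less than $m/2$
such that $x$ is isolated in the zero locus of $\J(\fb)$. If $y$ lies
in this zero locus, we obtain a section which vanishes at $y$ and not
at $x$.

Otherwise $\fb$ is klt at $y$. Some divisor with center $\{x\}$ has
nonpositive log discrepancy for $\fb$. So for small rational $\xi>0$,
the $\mathbb Q$-ideal $\fd=\fb\,\fm_x^\xi$ is not lc at $x$, is klt at
$y$, and has degree less than $m/2$. Apply Lemma \ref{isolate} to $\fd$
at $y$ with $\theta=m/2$, taking $t$ so close to $1$ that $\fd^t$ is
still not lc at $x$. The zero locus of $\J(\fd^t\fe)$ contains $x$ and
has $y$ as an isolated point, and $\fd^t\fe$ has degree less than $m$.
We obtain a section which vanishes at $x$ and not at $y$. In both
cases $x$ and $y$ have different images.

\qed

{\bf Proof of Theorem \ref{main2}.} Let $L=\det\E$, which is ample. For
any sequence in the definition of $\Theta$ we have
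\begin{equation}\label{geom}
\sum d_i<\frac{4n}3,\qquad\sum\sqrt{d_i}<2\sqrt n,\qquad
\sum\frac1{\sqrt{d_i}}<2 .
\end{equation}

Suppose that $r\geq n$. By Theorem \ref{vol} we can take
$a_j=\sqrt{j/e}$. With $k=\lfloor d/4\rfloor+1$ we have $d+2\leq4k+1$,
and $\sqrt d/2<\sqrt k\leq\sqrt d/2+1/\sqrt d$. So
\[
C_d\leq e^{3/2}\,\frac{(4k+1)(k+1)}{k^{3/2}}
\leq e^{3/2}\left(4\sqrt k+\frac6{\sqrt k}\right)
\leq e^{3/2}\left(2\sqrt d+\frac{16}{\sqrt d}\right).
\]
By \eqref{geom},
\[
\Theta<e^{3/2}\left(4\sqrt n+32\right)<18\sqrt n+144 .
\]

For arbitrary $r$ we take $a_j=\min\{r,\sqrt j\}/3e$. Using
$d+2\leq3d$ and $k+1\leq2k$, we find
\[
C_d\leq18e^2d\left(\frac1r+\frac1{\sqrt k}\right)
\leq18e^2\left(\frac dr+2\sqrt d\right).
\]
By \eqref{geom},
\[
\Theta<24e^2\,\frac nr+72e^2\sqrt n<180\,\frac nr+540\sqrt n .
\]
Both claims now follow from Theorem \ref{criterion}.

\qed

{\bf Proof of Theorem \ref{main1} and Corollary \ref{maincor}.} Take
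$\E=\Omega^1_X$, which has rank $n$ and determinant $K_X$, and write
$mK_X=K_X+(m-1)\det\E$. The theorem is then the first part of Theorem
\ref{main2}. The corollary holds because $36\sqrt n+289\leq n+3$ for
$n\geq2000$.

\qed

\begin{rem}
Ampleness of the cotangent bundle was used only in \eqref{schur}. If
the degrees $K_X^j\cdot V$ were at least $c^jj!$ for a universal $c>0$,
as they are on products of curves, then Theorem \ref{criterion} would
give a bound of order $\log n$. We do not know whether such an
inequality holds for every manifold with ample cotangent bundle.
\end{rem}

\end{document}
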